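\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\eqd}{\overset{d}{=}}

\title{Powers, Polynomials and Multipliers of Dirichlet Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James showed that a Dirichlet mean of order $\tau$, multiplied by an independent beta$(\tau,\theta-\tau)$ variable, is a Dirichlet mean of order $\theta$. We find every independent multiplier with this property, and we do so even when the mean is first raised to a power or substituted into a polynomial. The main step is that, for $q\ge1$, the $q$th power of a Dirichlet mean of order $\tau$ is a Dirichlet mean of order $\tau/q$. More generally, a polynomial of degree $d$ with nonpositive real zeros divides the order by $d$. These orders are the best possible, and beta scaling is the only way for a multiplier to raise them. For beta multipliers we obtain the exact range of all the parameters. The recent theorems on products of Dirichlet means and on powers of generalized gamma convolutions are a special case and a limiting case.
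\end{abstract}

\section{Introduction}

This paper concerns operations that turn every Dirichlet mean of one order into a Dirichlet mean of another order. The model is the beta scaling theorem of James~\cite{James}. We extend it in two directions. The mean may first be passed through a nonlinear map, and the beta variable may be replaced by an arbitrary independent factor. The resulting conditions are necessary as well as sufficient. Section~\ref{sec:background} describes the earlier work, and the results are summarized in Section~\ref{sec:outline}.

\subsection{Background and motivation}\label{sec:background}

Let $P_\theta$ be a Dirichlet process~\cite{Ferguson} on $[0,\infty)$ with total mass $\theta>0$ and prior $F$. We always assume that $\int\log(1+x)F(dx)<\infty$, so that the \emph{Dirichlet mean of order $\theta$},
\[
M_\theta(F)=\int_0^\infty x\,P_\theta(dx),
\]
is finite. Write $\D_\theta$ for the set of laws of these means as $F$ varies, and $W\in\D_\theta$ if the law of $W$ is in this set. The class $\D_\theta$ contains the nonnegative constants and is stable under $x\mapsto ax+b$ for $a,b\ge0$.

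Let $G_\theta$ be a gamma$(\theta,1)$ variable and $\beta_{a,b}$ a beta$(a,b)$ variable. The factors in a product or ratio of random variables are independent unless they are defined otherwise. The identity of Cifarelli and Regazzini~\cite{CR} reads
\begin{equation}\label{CR}
\E\big[e^{-\lambda G_\theta M_\theta(F)}\big]=\E\big[(1+\lambda M_\theta(F))^{-\theta}\big]
=\exp\Big(-\theta\int\log(1+\lambda x)F(dx)\Big).
\end{equation}
It shows that $G_\theta M_\theta(F)$ is a generalized gamma convolution (GGC); see \cite{BondBook,JRY}. From it James~\cite[Theorem 2.1]{James} deduced that, for $0<\tau<\theta$,
\begin{equation}\label{james}
\beta_{\tau,\theta-\tau}\,M_\tau(F)\eqd M_\theta\Big(\frac\tau\theta F+\Big(1-\frac\tau\theta\Big)\delta_0\Big).
\end{equation}
Thus one particular beta variable carries $\D_\tau$ into $\D_\theta$.

Two lines of later work are close to ours. The first concerns products. Bondesson~\cite{Bond15} proved that a product of independent GGC variables is a GGC. Mergny~\cite{Mergny} recently proved that each $\D_\theta$ is closed under independent products and sums, using the theory of universally prestarlike functions~\cite{RSS}.

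The second concerns powers. Bondesson conjectured that $X^q$ is a GGC whenever $X$ is a GGC and $q\ge1$; see \cite[Conjecture 1]{Bond15}. Proofs have been put forward in the preprints of Sj\"odin~\cite{Sjodin} and of Wang and Yin~\cite{WY}. Applied to $G_\tau M_\tau(F)$, this statement concerns $G_\tau^qM_\tau(F)^q$. It does not say whether $M_\tau(F)^q$ is itself a Dirichlet mean, or of which order.

This leaves two questions. What happens to the order of a Dirichlet mean under a nonlinear map? And which variables can take the place of $\beta_{\tau,\theta-\tau}$ in~\eqref{james}?

\subsection{Outline and summary of results}\label{sec:outline}

Throughout the paper
\begin{equation}\label{phi}
\varphi(x)=x^q\prod_{j=1}^{l}(x+c_j)^{\alpha_j},\qquad d=q+\sum_{j=1}^l\alpha_j,
\end{equation}
where $l\ge0$, $c_j>0$, $\alpha_j>0$ and $q\ne0$. We call $d$ the degree of $\varphi$. The exponents need not be integers.

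Section~\ref{sec:tilt} recalls the tilting operation of~\cite{James} and uses it to give a short proof of Mergny's product theorem. Section~\ref{sec:power} contains the main step. Theorem~\ref{thm:power} states that
\[
\varphi(M_\tau(F))\in\D_{\tau/d}\qquad\text{whenever } q\ge1.
\]
In Section~\ref{sec:mult}, Theorem~\ref{thm:mult} determines, for $q\ge1$, all $W\ge0$ such that $W\varphi(M_\tau(F))\in\D_\theta$ for every $F$. If $\theta\le\tau/d$, they are the members of $\D_\theta$. If $\theta>\tau/d$, they are the variables
\[
\beta_{\tau/d,\;\theta-\tau/d}\,M_{\tau/d}(H).
\]
In particular the order $\tau/d$ cannot be improved. Theorem~\ref{thm:small} shows that no nonzero multiplier with finite mean exists when $q<1$. Theorem~\ref{thm:beta} then gives the full range of beta scaling: $\beta_{a,b}\,\varphi(M_\tau(F))\in\D_\theta$ for every $F\neq\delta_0$ if and only if
\[
q\ge1,\qquad \theta\le a+b,\qquad d\min(a,\theta)\le\tau .
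\]
The inclusion given by \eqref{james} is the case $\varphi(x)=x$, $a=\tau$, $a+b=\theta$. Mergny's product theorem is the sufficiency half of Theorem~\ref{thm:mult} for $\varphi(x)=x$ and $\theta=\tau$.

Section~\ref{sec:examples} gives examples. Letting the order tend to infinity shows that $\varphi(X)$ is a GGC for every GGC variable $X$ when $q\ge1$. The case $\varphi(x)=x^q$ is Bondesson's conjecture.

The plan of Section~\ref{sec:power} comes from Wang and Yin~\cite{WY}. They differentiate along the flow $x\mapsto x^{e^t}$, use a tilted Dirichlet representation, evolve the Thorin measure by an Euler scheme, and identify the result through a transport equation. Here the order of the mean moves together with the prior, and the flows are more general. Positivity comes from an interlacing formula that is needed only for priors with finitely many atoms. No result of \cite{Mergny,Sjodin,WY} is assumed.

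We do not classify maps outside the family \eqref{phi}, nor multipliers with infinite mean when $0<q<1$. Section~\ref{sec:heavy} shows that such multipliers exist. Also, unlike in \eqref{james}, the new prior is in general not given in closed form. It is determined by~\eqref{CR}.

\subsection{Preliminaries}\label{sec:prelim}

A nonnegative variable is a GGC if its Laplace transform has the form
\begin{equation}\label{ggc}
h(\lambda)=\exp\Big(-b_0\lambda-\int_{(0,\infty)}\log(1+\lambda x)\,U(dx)\Big),\qquad b_0\ge0,\ U\ge0.
\end{equation}
The GGC laws form the weak closure of the laws of finite sums of independent gamma variables with arbitrary scales \cite[Section 3.1]{BondBook}.

Let $\CB$ be the class of complete Bernstein functions,
\[
f(\lambda)=a_0+b_0\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+c}\,\nu(dc),\qquad\lambda>0,
\]
where $a_0,b_0\ge0$, $\nu\ge0$ and the integral converges. They are nondecreasing and concave. We use the following facts from \cite[Chapters 6 and 7]{SSV}. A function $f\ge0$ on $(0,\infty)$ is in $\CB$ if and only if it extends analytically to the upper half-plane $\mathbb{C}^+$ with $\operatorname{Im}f\ge0$. The class $\CB$ is closed under mixtures, composition and pointwise limits. If $0\not\equiv f\in\CB$, then $\lambda/f(\lambda)\in\CB$. Differentiation of \eqref{ggc} shows that a Laplace transform $h$ is that of a GGC if and only if $-\lambda h'/h\in\CB$.

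The next lemma is standard; compare \cite{BondBook,JRY}.

\begin{lem}\label{lem:basic}
Let $W\ge0$ and $h(\lambda)=\E[(1+\lambda W)^{-\theta}]$.
\begin{enumerate}
\item[(i)] $W\in\D_\theta$ if and only if $G_\theta W$ is a GGC, that is, if and only if $-\lambda h'/h\in\CB$. In particular $\D_\theta$ is closed under convergence in distribution.
\item[(ii)] Suppose that $W\eqd M_\theta(H)$ and that $m:=\theta H((0,\infty))>0$. Then $W>0$ almost surely, $h(\lambda)=\lambda^{-m+o(1)}$ as $\lambda\to\infty$, and
\[
m=\min\big(\theta,\ \sup\{s\ge0:\E[W^{-s}]<\infty\}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) One direction is \eqref{CR}. Conversely, let $h$ have the form \eqref{ggc}. Differentiating under the expectation gives $-\lambda h'/h\le\theta$. Hence $b_0=0$ and $U$ has mass at most $\theta$. Adding an atom at $0$ turns $U$ into $\theta H$ for a probability $H$, and then $G_\theta W\eqd G_\theta M_\theta(H)$. The factor $G_\theta$ can be cancelled, because the characteristic function of $\log G_\theta$ has no zeros.

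(ii) By \eqref{CR}, $-\lambda h'/h$ increases to $m$. This gives the asymptotics of $h$, and $\Prob(W=0)=h(\infty)=0$. For $s>0$ we have
$\E[G_\theta^{-s}]\,\E[W^{-s}]=\Gamma(s)^{-1}\int_0^\infty\lambda^{s-1}h(\lambda)\,d\lambda$.
The right side is finite for $s<m$ and infinite for $s>m$, while $\E[G_\theta^{-s}]<\infty$ exactly when $s<\theta$.
\end{proof}

\section{Exponential Tilting and Products}\label{sec:tilt}

Let $F=\sum_{i=1}^na_i\delta_{x_i}$ with all $a_i>0$. The Dirichlet process is then $P=\sum_i\pi_i\delta_{x_i}$, where $(\pi_i)$ has the Dirichlet$(\theta a_1,\dots,\theta a_n)$ law. For real $s$ with $1+sx_i>0$ for all $i$, put
\begin{equation}\label{R}
R_P(s)=\sum_i\frac{\pi_ix_i}{1+sx_i}\Big/\sum_i\frac{\pi_i}{1+sx_i}.
\end{equation}
The following form of the tilting theorem \cite[Theorem 3.1]{James} represents all the tilted laws by means of a single $P$.

\begin{lem}\label{lem:tilt}
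If the law of $M=M_\theta(F)$ is reweighted by $(1+sM)^{-\theta}$ and normalized, the result is the law of $R_P(s)$.
\end{lem}

\begin{proof}
Write $\pi_i=\gamma_i/G$, where the $\gamma_i$ are independent gamma$(\theta a_i,1)$ variables and $G=\sum_i\gamma_i$ is independent of $(\pi_i)$. Change the measure by the factor $e^{-sGM}=\prod_ie^{-sx_i\gamma_i}$. The law of $M$ is reweighted by $\E[e^{-sGM}\mid M]=(1+sM)^{-\theta}$. The vector $(\gamma_i)$ acquires the law of $(\gamma_i/(1+sx_i))$.
\end{proof}

The next result is \cite[Theorem (ii)]{Mergny}. We include a different proof. It is a random version of the iteration that Belinschi and Bercovici~\cite{BB} used to construct free subordination functions.

\begin{prop}[Mergny]\label{prop:product}
If $M,M'\in\D_\theta$ are independent, then $MM'\in\D_\theta$.
\end{prop}

\begin{proof}
Approximate $x$ by strictly positive simple functions bounded by $x+1$. By dominated convergence and Lemma~\ref{lem:basic}(i), we may assume that both priors have finite support in $(0,\infty)$. Then $sR_P(s)=\big(\sum_i\pi_i/(1+sx_i)\big)^{-1}-1$ is in $\CB$, and hence so is $1/R_P(s)$.

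Let $P_k$ and $P_k'$, $k\ge1$, be independent copies of the two Dirichlet processes. Put $Y_0'(\lambda)=1$ and
\[
Y_k(\lambda)=R_{P_k}\big(\lambda Y'_{k-1}(\lambda)\big),\qquad
Y'_k(\lambda)=R_{P'_k}\big(\lambda Y_k(\lambda)\big).
\]
If $\lambda Y'_{k-1}\in\CB$, then $1/Y_k\in\CB$ by composition, so $\lambda Y_k\in\CB$. In the same way $\lambda Y_k'\in\CB$. By induction this holds for all $k$. The function $Z_k=\lambda Y_kY_k'$ is the composition of $sR_{P_k'}(s)$ with $\lambda Y_k$, so it is in $\CB$ too. Therefore $\E[Z_k/(1+Z_k)]\in\CB$.

Now fix $\lambda>0$, and let $\nu_\lambda$ be the law of $(M,M')$ reweighted by $(1+\lambda MM')^{-\theta}$. By Lemma~\ref{lem:tilt}, $(Y_k(\lambda),Y_k'(\lambda))$ is the Gibbs sampler for $\nu_\lambda$. The weight is bounded above and away from zero. Doeblin's condition therefore holds, and the chain converges to $\nu_\lambda$ in total variation. With $h(\lambda)=\E[(1+\lambda MM')^{-\theta}]$ we obtain
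\[
\theta\,\E\Big[\frac{Z_k(\lambda)}{1+Z_k(\lambda)}\Big]\longrightarrow
\theta\int\frac{\lambda xy}{1+\lambda xy}\,\nu_\lambda(dx,dy)=-\frac{\lambda h'(\lambda)}{h(\lambda)} .
\]
So $-\lambda h'/h\in\CB$, and Lemma~\ref{lem:basic}(i) applies.
\end{proof}

\begin{cor}\label{cor:nested}
If $\tau<\theta$, then $\D_\theta\subset\D_\tau$.
\end{cor}

\begin{proof}
Let $M\in\D_\theta$. Since $\beta_{\tau,\theta-\tau}\in\D_\theta$, the variable $G_\tau M\eqd G_\theta\,\beta_{\tau,\theta-\tau}M$ is a GGC.
\end{proof}

\section{Powers and Polynomials}\label{sec:power}

We shall join the identity map to $\varphi$ by a flow. Along the flow we lower the order at a prescribed rate and show that the prior can follow without becoming a signed measure.

Let $\mathcal{P}$ be the set of probability measures on $[0,1]$, with the weak topology. For $F\in\mathcal{P}$ put $p_k=p_k(F)=\int x^kF(dx)$ and $M=M_\theta(F)$. Then \eqref{CR} gives, for $|z|<1$,
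\begin{equation}\label{series}
\E[(1-zM)^{-\theta}]=\sum_{k\ge0}\frac{(\theta)_k}{k!}\E[M^k]z^k=\exp\Big(\theta\sum_{k\ge1}\frac{p_k}{k}z^k\Big),
\end{equation}
where $(\theta)_k=\Gamma(\theta+k)/\Gamma(\theta)$. In particular the moments of $M$, and hence its law, depend continuously on $(\theta,F)$.

\subsection{An interlacing formula}

For $V\in C[0,1]$ and $r\in\mathbb{R}$, define numbers $v_k=v_k(\theta,F;V,r)$ by
\begin{equation}\label{vk}
\sum_{k\ge1}\frac{v_k}{k}z^k=r\sum_{k\ge1}\frac{p_k}{k}z^k+
\frac{\E\Big[(1-zM)^{-\theta}\Big\{r\log(1-zM)+\dfrac{zV(M)}{1-zM}\Big\}\Big]}{\E[(1-zM)^{-\theta}]}.
\end{equation}
As we shall see, $v_k$ is the velocity of $p_k$ when $M$ moves with velocity $V(M)$ and $\theta$ moves with velocity $-r\theta$. Each $v_k$ is a polynomial in $\theta$, $r$ and finitely many of the quantities $p_j$, $\E[M^j]$ and $\E[M^jV(M)]$. It is therefore jointly continuous in $(\theta,F,V,r)$. It is also linear in $(V,r)$.

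For $c>0$ let
\[
V_c(x)=x\log\frac{x+c}{1+c}.
\]
Note that $V_c(0)=V_c(1)=0$ and $|V_c(x)|\le x|\log x|\le1$ on $[0,1]$. We call $(V,r)$ \emph{admissible} if $V=\int V_c\,U(dc)$ for a finite measure $U\geq0$ on $(0,\infty)$ of total mass $r$.

\begin{lem}\label{lem:interlace}
Let $(V,r)$ be admissible and let $F\in\mathcal{P}$ have finite support. Let $f(x)=\sum_{k\ge1}f_kx^k$ be a real entire function that attains its maximum over $[0,1]$ at every atom of $F$. Then $\sum_kf_kv_k\le0$.
\end{lem}

\begin{proof}
Let the atoms be $0\le x_1<\dots<x_n\le1$. First take $(V,r)=(V_c,1)$. We show that
\begin{equation}\label{velocity}
v_k=p_k+\int kx^{k-1}V_c(x)F(dx)-\sum_{i=1}^nx_i^k+\E\int y^k\rho(dy),
\end{equation}
where $\rho$ is a random positive measure on $[0,1]$ of total mass $n-1$.

With $P=\sum_i\pi_i\delta_{x_i}$ as in Section~\ref{sec:tilt}, define the rational functions
\[
C(w)=\sum_i\frac{\pi_i}{w-x_i},\qquad
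D(w)=wC(w)=1+\sum_i\frac{\pi_ix_i}{w-x_i},\qquad
N(w)=w-\frac1{C(w)}.
\]
For $w>1$ we have $N(w)=R_P(-1/w)$. By Lemma~\ref{lem:tilt}, the quotient in \eqref{vk} at $z=1/w$ equals $\E[K(w)]$, where
\begin{equation}\label{K}
K(w)=-\log D(w)+(D(w)-1)\Lambda(w),\qquad \Lambda(w)=\log\frac{N(w)+c}{1+c}.
\end{equation}

On each gap $(x_i,x_{i+1})$ the function $C$ decreases from $+\infty$ to $-\infty$, so it has one zero $\xi_i$ there. These are all its zeros. The same holds for
\[
(w+c)C(w)-1=\sum_i\frac{\pi_i(x_i+c)}{w-x_i},
\]
whose zero in that gap we call $\eta_i$. Since $C(\eta_i)=1/(\eta_i+c)>0$, we have
$x_i<\eta_i<\xi_i<x_{i+1}$. It follows that
\begin{equation}\label{factor}
D(w)=\frac{\prod_{i<n}(1-\xi_i/w)}{\prod_{i\le n}(1-x_i/w)},\qquad
\frac{N(w)+c}{1+c}=A\prod_{i<n}\frac{w-\eta_i}{w-\xi_i},
\end{equation}
with a constant $A>0$. Put $I=\bigcup_{i<n}[\eta_i,\xi_i]$. Then
\[
\Lambda(w)=\log A+\int_I\frac{dy}{w-y}\qquad\text{for real } w\notin I.
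\]
This includes the points $w=x_i$, where $N(x_i)=x_i$ and so $x_i\Lambda(x_i)=V_c(x_i)$. Partial fractions now give
\begin{equation}\label{pf}
(D(w)-1)\Lambda(w)=\sum_i\frac{\pi_iV_c(x_i)}{w-x_i}-\int_I\frac{1-D(y)}{w-y}\,dy .
\end{equation}

On $[\eta_i,\xi_i]$ the function $1-D$ increases from $c/(\eta_i+c)>0$ to $1$. It is therefore the distribution function of a probability measure $\rho_i$ on that interval, with an atom at $\eta_i$. Integration by parts gives, for $w>1$,
\begin{equation}\label{parts}
\int\log(1-y/w)\,\rho_i(dy)=\log(1-\xi_i/w)+\int_{\eta_i}^{\xi_i}\frac{1-D(y)}{w-y}\,dy .
\end{equation}
Put $\rho=\sum_{i<n}\rho_i$. Combining \eqref{K}--\eqref{parts}, we get
\[
K(w)=\sum_i\frac{\pi_iV_c(x_i)}{w-x_i}+\sum_i\log(1-x_i/w)-\int\log(1-y/w)\,\rho(dy).
\]
Expand in powers of $z=1/w$ and take expectations, using $\E[\pi_i]=F(\{x_i\})$. This proves \eqref{velocity}.

Let $f^*$ be the maximum of $f$ on $[0,1]$. At each atom $f'V_c=0$, because $f'$ vanishes at an interior maximum and $V_c$ vanishes at $0$ and $1$. Thus \eqref{velocity} yields
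\[
\sum_kf_kv_k=f^*-nf^*+\E\int f\,d\rho\le f^*-nf^*+(n-1)f^*=0 .
\]
Formula \eqref{velocity} also gives $|v_k|\le k+2n$, uniformly in $c$. So we may integrate the last inequality against $U(dc)$, and the general case follows by linearity.
\end{proof}

\subsection{Flows of Dirichlet means}

\begin{prop}\label{prop:flow}
Let $(t,x)\mapsto\varphi_t(x)$ be $C^1$ on $[0,1]^2$, with $\partial_x\varphi_t>0$, $\varphi_t([0,1])=[0,1]$ and $\varphi_0(x)=x$. Let $t\mapsto\theta_t>0$ be $C^1$ on $[0,1]$. Suppose that
\[
V^{t}=(\partial_t\varphi_t)\circ\varphi_t^{-1},\qquad r_t=-\dot\theta_t/\theta_t
\]
form an admissible pair for every $t$. Then $\varphi_1(M_{\theta_0}(F_0))\in\D_{\theta_1}$ for every $F_0\in\mathcal{P}$.
\end{prop}

\begin{proof}
\emph{Step 1.} We construct a continuous path $(F_t)$ in $\mathcal{P}$, starting at $F_0$, with
\begin{equation}\label{ode}
\frac{d}{dt}p_k(F_t)=v_k(\theta_t,F_t;V^t,r_t),\qquad k\ge1 .
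\end{equation}
The argument is that of Nagumo's invariance theorem~\cite{Nagumo}, and we give the details.

The function $(t,F)\mapsto v_k(\theta_t,F;V^t,r_t)$ is continuous on the compact set $[0,1]\times\mathcal{P}$. Let $B_k$ bound its absolute value and put $\omega_k=1/(k!\,(1+B_k))$. Let $\mathcal{H}$ be the Hilbert space of real sequences with inner product $\langle u,u'\rangle=\sum_{k\ge1}\omega_k^2u_ku_k'$. The map $F\mapsto p=(p_k(F))_{k\ge1}$ is a homeomorphism of $\mathcal{P}$ onto a compact convex set $\mathcal{K}\subset\mathcal{H}$. The right sides of \eqref{ode} define a map $v:[0,1]\times\mathcal{K}\to\mathcal{H}$. It is continuous by dominated convergence, so it is bounded and uniformly continuous.

We claim that, for $p\in\mathcal{K}$ and $\nu\in\mathcal{H}$,
\begin{equation}\label{normal}
\langle\nu,p'-p\rangle\le0\ \text{ for all }p'\in\mathcal{K}
\quad\Longrightarrow\quad\langle\nu,v(t,p)\rangle\le0\ \text{ for all } t.
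\end{equation}
Indeed, $f(x)=\sum_k\omega_k^2\nu_kx^k$ is entire. The hypothesis says that the measure $F$ corresponding to $p$ maximizes $\int f\,dF$ over $\mathcal{P}$. Hence $F$ is carried by the set where $f$ attains its maximum over $[0,1]$. If $\nu\neq0$, then $f$ is not constant and this set is finite. So \eqref{normal} follows from Lemma~\ref{lem:interlace}.

Let $\Pi$ be the nearest-point projection of $\mathcal{H}$ onto $\mathcal{K}$, and let $1/\varepsilon$ be a positive integer. Starting from the moment sequence $p^0$ of $F_0$, define, for $0\le j<1/\varepsilon$,
\[
p^{j+1}=\Pi\big(p^j+\varepsilon v(j\varepsilon,p^j)\big),\qquad
\nu^j=p^j+\varepsilon v(j\varepsilon,p^j)-p^{j+1}.
\]
Since $\Pi$ is a contraction, $\|p^{j+1}-p^j\|\le\varepsilon\sup\|v\|$. The vector $\nu^j$ satisfies the hypothesis of \eqref{normal} at $p^{j+1}$. Therefore
\[
\|\nu^j\|^2=\langle\nu^j,p^j-p^{j+1}\rangle+\varepsilon\langle\nu^j,v(j\varepsilon,p^j)\rangle
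\le\varepsilon\big\langle\nu^j,\,v(j\varepsilon,p^j)-v(j\varepsilon,p^{j+1})\big\rangle .
\]
By uniform continuity, $\max_j\|\nu^j\|=o(\varepsilon)$. The piecewise linear paths through the points $p^j$ lie in $\mathcal{K}$ and have a common Lipschitz constant. A subsequence converges uniformly as $\varepsilon\to0$. Since $\sum_j\|\nu^j\|\to0$, the limit satisfies $p(t)=p^0+\int_0^tv(s,p(s))\,ds$. This is \eqref{ode}.

\emph{Step 2.} We identify the law of $M_t:=M_{\theta_t}(F_t)$. By \eqref{series}, each $\E[M_t^k]$ is $C^1$ in $t$. Differentiate \eqref{series} in $t$, coefficient by coefficient. By \eqref{ode}, \eqref{vk} and $\dot\theta_t=-r_t\theta_t$, the derivative of its right side is
\[
\theta_t\,\E\Big[(1-zM_t)^{-\theta_t}\Big\{r_t\log(1-zM_t)+\frac{zV^t(M_t)}{1-zM_t}\Big\}\Big].
\]
The logarithmic term is exactly what comes from differentiating the factors $(\theta_t)_k$ in the middle member of \eqref{series}. What remains is
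\[
\sum_{k\geq1}\frac{(\theta_t)_k}{k!}z^k\frac{d}{dt}\E[M_t^k]
=\theta_tz\,\E\big[V^t(M_t)(1-zM_t)^{-\theta_t-1}\big].
\]
Hence $\frac{d}{dt}\E[M_t^k]=k\,\E[M_t^{k-1}V^t(M_t)]$. It follows that
\[
\E[f(1,M_1)]-\E[f(0,M_0)]=\int_0^1\E\big[(\partial_tf+V^t\partial_yf)(t,M_t)\big]\,dt
\]
for polynomials $f(t,y)$, and then by approximation for all $f\in C^1([0,1]^2)$. For $f(t,y)=(\varphi_t^{-1}(y))^k$ the integrand vanishes. So $\varphi_1^{-1}(M_1)$ and $M_0$ have the same moments, and $\varphi_1(M_0)\eqd M_1\in\D_{\theta_1}$.
\end{proof}

\subsection{The order of a polynomial in a Dirichlet mean}

It remains to find an admissible flow that ends at $\varphi$. Put
\begin{equation}\label{psi}
\psi(x)=\sum_{j=1}^l\alpha_j\log\frac{x+c_j}{1+c_j},\qquad
\alpha=\sum_{j=1}^l\alpha_j,\qquad \varphi_t(x)=xe^{t\psi(x)}.
\end{equation}
For $t\geq0$, $\varphi_t$ is an increasing bijection of $[0,\infty)$ that fixes $0$ and $1$. Let $g_t$ be its inverse.

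\begin{lem}\label{lem:inverse}
For each $t\ge0$ there is a measure $U_t\geq0$ on $(0,\infty)$, of total mass $\alpha/(1+t\alpha)$, such that
\[
\psi(g_t(y))=\int\log\frac{y+c}{1+c}\,U_t(dc),\qquad y>0.
\]
\end{lem}

\begin{proof}
We first show that $g_t\in\CB$. On $\mathbb{C}^+$ consider $L(x)=\log x+t\psi(x)$, with principal logarithms. Since $\operatorname{Im}L'<0$ on the convex set $\mathbb{C}^+$, the map $L$ is injective.

Let $S=\{0<\operatorname{Im}\zeta<\pi\}$. The set $L(\mathbb{C}^+)\cap S$ is open, and it contains $L(1+i\varepsilon)$ for small $\varepsilon>0$. To see that it is closed in $S$, suppose that $L(x_n)$ converges to a point of $S$. The $x_n$ cannot accumulate at $0$ or $\infty$, where $|\operatorname{Re}L|\to\infty$. They cannot accumulate on $(0,\infty)$, where $\operatorname{Im}L\to0$. They cannot accumulate on $(-\infty,0)$, because $\operatorname{Im}L(x)\ge\arg x$. So they accumulate in $\mathbb{C}^+$, which proves closedness. Thus $L(\mathbb{C}^+)\supset S$, and $y\mapsto L^{-1}(\log y)$ maps $\mathbb{C}^+$ analytically into itself. It continues $g_t$, because $L$ is analytic near $(0,\infty)$ with $L'>0$ there. Hence $g_t\in\CB$.

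The function $B(x)=x\psi'(x)=\sum_j\alpha_jx/(x+c_j)$ is in $\CB$. Since $yg_t'(y)/g_t(y)=1/(1+tB(g_t(y)))$, we have
\[
y\frac{d}{dy}\psi(g_t(y))=\frac{B(g_t(y))}{1+tB(g_t(y))}.
\]
The right side is a composition of members of $\CB$. It tends to $0$ at $0$ and to $\alpha/(1+t\alpha)$ at $\infty$. So it equals $\int y(y+c)^{-1}U_t(dc)$ for a measure $U_t$ of the stated mass. Divide by $y$ and integrate from $y=1$, where $\psi(g_t(1))=0$.
\end{proof}

\begin{thm}\label{thm:power}
Let $\varphi$ be given by \eqref{phi} with $q\ge1$. Then for every $\tau>0$ and every $F$,
\[
\varphi(M_\tau(F))\in\D_{\tau/d}.
\]
In particular:
\begin{enumerate}
\item[(i)] $M_\tau(F)^q$ is a Dirichlet mean of order $\tau/q$. Equivalently, $G_{\tau/q}M_\tau(F)^q$ is a GGC.
\item[(ii)] If $Q$ is a polynomial of degree $d\ge1$ with positive leading coefficient and all its zeros in $(-\infty,0]$, then $Q(M_\tau(F))$ is a Dirichlet mean of order $\tau/d$.
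\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $q=1$ and $F\in\mathcal{P}$. Take $\varphi_t$ from \eqref{psi} and $\theta_t=\tau/(1+t\alpha)$. Then $V^t(y)=y\psi(g_t(y))$ and $r_t=\alpha/(1+t\alpha)$. This pair is admissible by Lemma~\ref{lem:inverse}. Since $\varphi_1=\varphi/\varphi(1)$ and $\theta_1=\tau/d$, Proposition~\ref{prop:flow} gives the result.

For $A>0$, the function $\varphi(Ax)$ is a constant multiple of a function of the same form and degree. So the result holds for every $F$ with bounded support. For general $F$, use $\int\min(x,A)P_\tau(dx)\uparrow M_\tau(F)$ and Lemma~\ref{lem:basic}(i). For $q>1$, replace $x^q$ by $x(x+\varepsilon)^{q-1}$, which does not change $d$, and let $\varepsilon\downarrow0$.

For (ii), let $-c$ be the largest zero of $Q$. Then $Q(x)$ is a positive multiple of $\varphi(x+c)$ for some $\varphi$ as above, and $M_\tau(F)+c\in\D_\tau$.
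\end{proof}

\section{Beta Scaling and General Multipliers}\label{sec:mult}

We now determine the multipliers. The necessity proofs test a multiplier against means whose priors have two atoms, and they use two simple limits. First, for $x>0$,
\begin{equation}\label{scaling}
\frac{\varphi(Lx)}{\varphi(L)}\longrightarrow x^d\quad(L\to\infty),\qquad
\frac{\varphi(Lx)}{\varphi(L)}\longrightarrow x^q\quad(L\to0).
\end{equation}
By Lemma~\ref{lem:basic}(i), a multiplier that works for $\varphi$ therefore works for $x^d$ and for $x^q$.

Second, let $g\ge0$ be bounded and nonincreasing on $[0,\infty)$, with $g(y)=O(y^{-a'})$ for some $a'>a$. Then, with $\mathrm{B}$ denoting the beta function,
\begin{equation}\label{betalimit}
\mathrm{B}(a,b)L^a\,\E[g(L\beta_{a,b})]=\int_0^Lg(y)y^{a-1}\Big(1-\frac yL\Big)^{b-1}dy
\longrightarrow\int_0^\infty g(y)y^{a-1}dy
\end{equation}
as $L\to\infty$. Indeed, dominated convergence applies on $y\le L/2$, and the remaining part is $O(L^ag(L/2))$.

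\begin{thm}\label{thm:mult}
Let $\varphi$ be given by \eqref{phi} with $q\ge1$. Let $\tau,\theta>0$ and put $\sigma=\tau/d$. For a random variable $W\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $W\varphi(M_\tau(F))\in\D_\theta$ for every $F$.
\item[(ii)] $W\eqd M_\theta(H)$ for some $H$ with $\theta H((0,\infty))\le\sigma$.
\item[(iii)] Either $\theta\le\sigma$ and $W\in\D_\theta$, or $\theta>\sigma$ and $W\eqd\beta_{\sigma,\theta-\sigma}M_\sigma(H')$ for some $H'$.
\end{enumerate}
In particular, $\varphi(M_\tau(F))\in\D_\theta$ for every $F$ if and only if $\theta\le\tau/d$.
\end{thm}

\begin{proof}
Statements (ii) and (iii) are equivalent by \eqref{james}.

Assume (ii), and let $H'$ be the probability measure for which $\sigma H'$ and $\theta H$ agree on $(0,\infty)$. By \eqref{CR}, $G_\theta W\eqd G_\sigma M_\sigma(H')$. By Theorem~\ref{thm:power} and Proposition~\ref{prop:product}, $M_\sigma(H')\varphi(M_\tau(F))\in\D_\sigma$. Hence $G_\theta W\varphi(M_\tau(F))$ is a GGC, and (i) follows from Lemma~\ref{lem:basic}(i).

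Assume (i). Taking $F=\delta_1$ shows that $W\eqd M_\theta(H)$ for some $H$. Suppose, for a contradiction, that $m=\theta H((0,\infty))>\sigma$. Let $h$ be the Laplace transform of $G_\theta W$. Choose $0<b<\min(1,\tau)$ and put $a=\tau-b$. Since $\beta_{a,b}\in\D_\tau$, \eqref{scaling} shows that $G_\theta W\beta_{a,b}^d$ is a GGC. Its Laplace transform is a constant multiple of
\[
u(\lambda)=\int_0^1h(\lambda x^d)\,x^{a-1}(1-x)^{b-1}dx .
\]
We compare $u$ with
\[
u_0(\lambda)=\int_0^\infty h(\lambda x^d)\,x^{a-1}dx=u_0(1)\lambda^{-a/d},
\]
which is finite because $a/d<m$. By \eqref{betalimit} with $L=\lambda^{1/d}$, we have $u/u_0\to1$ as $\lambda\to\infty$. Since $-\lambda u'/u$ is nondecreasing, $\log(u/u_0)$ is a concave function of $\log\lambda$. A concave function on $\mathbb{R}$ with a finite limit at $+\infty$ is nondecreasing. So $u\le u_0$ everywhere. The inequality is strict for small $\lambda$, since $u$ is bounded and $u_0$ is not.

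On the other hand, $\int_0^\infty\lambda^{\sigma-1}h(\lambda)d\lambda<\infty$ because $\sigma<m$. Using $d\sigma=a+b$ and Fubini's theorem,
\[
\int_0^\infty\lambda^{\sigma-1}(u-u_0)\,d\lambda
=\int_0^\infty\lambda^{\sigma-1}h(\lambda)\,d\lambda\;
\int_0^\infty x^{-b-1}\big\{(1-x)^{b-1}\indic(x<1)-1\big\}dx .
\]
The last integral converges absolutely, since $0<b<1$. Its part over $(\varepsilon,\infty)$ equals $b^{-1}\varepsilon^{-b}\{(1-\varepsilon)^b-1\}$, which tends to $0$ with $\varepsilon$. So the right side is zero while the left side is negative. This contradiction proves (ii).

The final assertion is the case $W=1$, for which $H=\delta_1$.
\end{proof}

The restriction $q\ge1$ is also necessary, at least for multipliers with finite mean.

\begin{thm}\label{thm:small}
Let $\varphi$ be given by \eqref{phi} with $q<1$, $q\ne0$. Let $W\ge0$ satisfy $\Prob(W>0)>0$, and if $q>0$ assume that $\E[W]<\infty$. Then for any $\tau,\theta>0$ there is an $F\ne\delta_0$ with $W\varphi(M_\tau(F))\notin\D_\theta$.
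\end{thm}

\begin{proof}
Suppose not. By \eqref{scaling}, $WM^q\in\D_\theta$ for every nonzero $M\in\D_\tau$. In particular $W\in\D_\theta$. Let $h$ and $m>0$ be as in Lemma~\ref{lem:basic}. We test with
\[
M=1+L\beta_{a,\tau-a}\in\D_\tau .
\]

Let $q<0$. Take $L=2^{1/a}$ and let $a\downarrow0$. The variable $\beta_{a,\tau-a}^a$ converges in law to a uniform variable on $[0,1]$. So $M^q$ converges in law to a Bernoulli$(1/2)$ variable. The limit of $WM^q$ is then a member of $\D_\theta$ with an atom of size $1/2$ at zero. This contradicts Lemma~\ref{lem:basic}(ii).

Let $0<q<1$, and fix $0<a<\min(\tau,qm,1-q)$. The function $u_L(\lambda)=\E[h(\lambda M^q)]$ is the Laplace transform of a GGC. By \eqref{betalimit}, as $L\to\infty$,
\[
\mathrm{B}(a,\tau-a)L^au_L(\lambda)\longrightarrow u(\lambda):=\lambda^{-a/q}J(\lambda^{1/q}),
\qquad J(\varepsilon)=\int_0^\infty h((\varepsilon+y)^q)\,y^{a-1}dy,
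\]
where $0<J(0)<\infty$. The $u_L$ are convex and $u$ is differentiable, so the derivatives converge as well. Hence $-\lambda u'/u$ is concave, being a limit of the concave functions $-\lambda u_L'/u_L$. Thus
\[
\Theta(\lambda):=-\frac{\lambda u'(\lambda)}{u(\lambda)}-\frac aq=-\frac{\varepsilon J'(\varepsilon)}{qJ(\varepsilon)},\qquad\varepsilon=\lambda^{1/q},
\]
is concave and strictly positive on $(0,\infty)$. Now $|h'|\le\theta\E[W]$. Splitting the integral at $y=1$ and using $q+a<1$, we find
\[
-J'(\varepsilon)\le q\theta\,\E[W]\int_0^1(\varepsilon+y)^{q-1}y^{a-1}dy+1=O(\varepsilon^{q+a-1}),\qquad\varepsilon\downarrow0 .
\]
So $\Theta(\lambda)=O(\lambda^{1+a/q})=o(\lambda)$ as $\lambda\downarrow0$. This is impossible, because $\Theta(\lambda)/\lambda$ is positive and nonincreasing.
\end{proof}

For beta multipliers the two theorems give a complete answer.

\begin{thm}\label{thm:beta}
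Let $a,b,\tau,\theta>0$ and let $\varphi$ be given by \eqref{phi}. Then $\beta_{a,b}\,\varphi(M_\tau(F))$ is a Dirichlet mean of order $\theta$ for every $F\ne\delta_0$ if and only if
\[
q\ge1,\qquad\theta\le a+b,\qquad d\min(a,\theta)\le\tau .
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:small} forces $q\ge1$. If $\beta_{a,b}\eqd M_\theta(H)$, then $\theta H((0,\infty))=\min(a,\theta)$ by Lemma~\ref{lem:basic}(ii). In view of Theorem~\ref{thm:mult}, it remains to show that $\beta_{a,b}\in\D_\theta$ if and only if $\theta\le a+b$.

We have $\beta_{a,b}\in\D_{a+b}$, so sufficiency follows from Corollary~\ref{cor:nested}. Conversely, let $\beta_{a,b}\eqd M_\theta(H)$. Then $H$ is carried by $[0,1]$. Otherwise, for some $\varepsilon>0$, the mass $P_\theta((1+\varepsilon,\infty))$ would be close to $1$ with positive probability, and the mean could exceed $1$. The variable $1-\beta_{a,b}\eqd\beta_{b,a}$ is the mean for the reflection of $H$ about $1/2$. Lemma~\ref{lem:basic}(ii), applied to both variables, gives $\theta H((0,1])\le a$ and $\theta H([0,1))\le b$. Adding these yields $\theta\le a+b$.
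\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Beta variables and means of order one}

Since $\beta_{a,b}\in\D_{a+b}$, Theorem~\ref{thm:power} and Corollary~\ref{cor:nested} show that $G_\theta\beta_{a,b}^{\,q}$ is a GGC whenever $q\ge1$ and $q\theta\le a+b$.

James~\cite{James} paid particular attention to the family $\beta_{\sigma,1-\sigma}M_\sigma(F)$, $0<\sigma<1$, whose members all have order one. By Theorem~\ref{thm:beta}, for $q\geq1$ the variables
\[
\beta_{\sigma,1-\sigma}\,\varphi(M_\tau(F))
\]
have order one for every $F$ exactly when $\tau\ge\sigma d$. For instance, $\beta_{1/2,1/2}M_1(F)^2$ is always a Dirichlet mean of order one. The same statement fails for $M_1(F)^2$, and it fails for $\beta_{\sigma,1-\sigma}M_1(F)^2$ whenever $\sigma>1/2$.

\subsection{Generalized gamma convolutions}

\begin{cor}\label{cor:ggc}
Let $X$ be a GGC. Then $\varphi(X)$ is a GGC for every $\varphi$ of the form \eqref{phi} with $q\ge1$. So is $Q(X)$ for every polynomial $Q$ as in Theorem~\ref{thm:power}(ii). So is $X^q/h(X)$, where $q\geq1$ and $h$ is the Laplace transform of any GGC.
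\end{cor}

\begin{proof}
We first check that the GGC class equals $\bigcap_{\theta>0}\D_\theta$. If $X$ lies in every $\D_\theta$, it is the limit in law of the GGC variables $G_\theta X/\theta$ as $\theta\to\infty$.

Conversely, a finite sum of independent gamma variables has the form $G_\sigma M$ with $M\in\D_\sigma$. It is the limit in law, as $L\to\infty$, of $L\beta_{\sigma,L-\sigma}M$. By \eqref{james} and Corollary~\ref{cor:nested}, these variables lie in $\D_L\subset\D_\theta$ for large $L$. Since $\D_\theta$ is closed, it contains every GGC.

Now $X\in\D_{\theta d}$ for every $\theta$, so Theorem~\ref{thm:power} gives the first two assertions. For the third, $1/h$ is a pointwise limit of products $\prod_j(1+x/c_j)^{\alpha_j}$.
\end{proof}

For example, $X(X+1)(X+2)$, $Xe^X$ and $Xe^{\sqrt X}$ are GGC whenever $X$ is. The case $\varphi(x)=x^q$ is the statement of \cite{Sjodin,WY}.

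\subsection{A multiplier with infinite mean}\label{sec:heavy}

The moment assumption in Theorem~\ref{thm:small} cannot be dropped. For any $q>0$ and $\tau>0$, put
\[
W=\frac{(G_\tau/G_1)^q}{\beta_{1/2,1/2}}.
\]
We claim that $WM^q\in\D_{1/2}$ for every nonzero $M\in\D_\tau$.

Let $Y=(G_1/(G_\tau M))^q$ and $S(y)=\Prob(Y>y)=\E[(1+y^{1/q}M)^{-\tau}]$. By \eqref{CR}, $\log S(e^u)$ is concave in $u$. Let $G_1'$ and $G'_{1/2}$ be further independent gamma variables. Since $\beta_{1/2,1/2}G_1'\eqd G_{1/2}'$, the Laplace transform of $G_{1/2}WM^q$ is
\begin{align*}
h(\lambda)&=\Prob\big(G_1'>\lambda G_{1/2}WM^q\big)=\Prob\big(Y>\lambda G_{1/2}/G'_{1/2}\big)\\
&=\frac{\sqrt\lambda}{\pi}\int_0^\infty\frac{y}{\lambda+y}\,S(y)\,y^{-3/2}dy .
\end{align*}
We use the case $k=1$ of the theorem of Behme and Bondesson~\cite{BehB}: if $Z$ has a density $f$ such that $f(e^u)$ is log-concave, then $G_1/Z$ is a GGC. Apply it with $f(y)$ proportional to $S(y)y^{-3/2}\indic(y>\varepsilon)$, and let $\varepsilon\downarrow0$. The last integral, call it $u(\lambda)$, then satisfies $-\lambda u'/u\in\CB$. The function $-\lambda h'/h=-\lambda u'/u-1/2$ is nonnegative and differs from a member of $\CB$ by a constant. So it is in $\CB$, and Lemma~\ref{lem:basic}(i) proves the claim.

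\begin{thebibliography}{99}

\bibitem{BehB} Behme, A. and Bondesson, L. (2017). A class of scale mixtures of gamma$(k)$-distributions that are generalized gamma convolutions. \emph{Bernoulli} \textbf{23} 773--787.

\bibitem{BB} Belinschi, S. T. and Bercovici, H. (2007). A new approach to subordination results in free probability. \emph{J. Anal. Math.} \textbf{101} 357--365.

\bibitem{BondBook} Bondesson, L. (1992). \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Lecture Notes in Statistics \textbf{76}. Springer, New York.

\bibitem{Bond15} Bondesson, L. (2015). A class of probability distributions that is closed with respect to addition as well as multiplication of independent random variables. \emph{J. Theoret. Probab.} \textbf{28} 1063--1081.

\bibitem{CR} Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.} \textbf{18} 429--442.

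\bibitem{Ferguson} Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1} 209--230.

\bibitem{James} James, L. F. (2007). New Dirichlet mean identities. arXiv:0708.0614. See also: Dirichlet mean identities and laws of a class of subordinators. \emph{Bernoulli} \textbf{16} (2010) 361--388.

\bibitem{JRY} James, L. F., Roynette, B. and Yor, M. (2008). Generalized gamma convolutions, Dirichlet means, Thorin measures, with explicit examples. \emph{Probab. Surv.} \textbf{5} 346--415.

\bibitem{Mergny} Mergny, P. (2026). Stability of the Markov--Krein transform under classical convolutions. arXiv:2610.18436.

\bibitem{Nagumo} Nagumo, M. (1942). \"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen. \emph{Proc. Phys.-Math. Soc. Japan} \textbf{24} 551--559.

\bibitem{RSS} Ruscheweyh, S., Salinas, L. and Sugawa, T. (2009). Completely monotone sequences and universally prestarlike functions. \emph{Israel J. Math.} \textbf{171} 285--304.

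\bibitem{SSV} Schilling, R. L., Song, R. and Vondra\v{c}ek, Z. (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, Berlin.

\bibitem{Sjodin} Sj\"odin, T. (2026). The power problem for generalized gamma convolutions (GGC) and related questions. arXiv:2601.04038.

\bibitem{WY} Wang, M. and Yin, S. (2026). Powers of generalized gamma convolutions. arXiv:2609.26558.

\end{thebibliography}

\end{document}
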